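\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ks}{\mathfrak{ks}}
\newcommand{\hv}{\widehat{z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\llangle}{\langle \kern-2pt \langle}
\newcommand{\rrangle}{\rangle \kern-2pt \rangle}
\newcommand{\LHD}{\Lambda_0 \llangle H \rrangle_\Delta}
\newcommand{\Tate}{\Lambda_0 \langle t \rangle}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
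\newtheorem{ex}[lem]{Example}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{A division theorem for generalised Jacobian rings of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith proved that the generalised Jacobian rings of a smooth, possibly
non-compact, toric variety are free over the Novikov ring, and deduced
closed-string mirror symmetry.  We give a short direct proof of his theorem.
It consists of a normal form for monomials, found by minimising affine
functions on the moment polyhedron, followed by a geometric series.  The
argument works over any commutative ground ring, gives an explicit basis
indexed by the vertices, and shows that the Jacobian ideal is already closed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}

Closed-string mirror symmetry describes the quantum cohomology of a toric
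variety as the Jacobian ring of a superpotential.  The superpotential is in
general an infinite series, of which only the leading term is explicit, so one
needs to control the Jacobian ring under arbitrary higher-order corrections.
This is what the main theorem of Smith's paper \cite{Smith} achieves, and our
purpose is to give an elementary proof of it.

Let $X$ be a smooth toric variety of complex dimension $n$, with moment
polyhedron
\[
\Delta = \{ x \in \R^n : \ell_j(x) \geq 0 \text{ for } j = 1, \dots, N \},
\qquad \ell_j(x) = \ip{x}{\nu_j} + \lambda_j,
\]
where $\nu_1, \dots, \nu_N \in \Z^n$ are the primitive inward normals to the
facets.  As in \cite{Smith}, the finite set $V$ of vertices is assumed to be
non-empty, but $\Delta$ may be unbounded.  Fix a commutative unital ring $R$
(in \cite{Smith} it is a field), and consider the Novikov ring
\[
\Lambda_0 = \Big\{ \sum_{i=1}^\infty a_i T^{s_i} :
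a_i \in R,\ s_i \in \R_{\geq 0},\ s_i \to \infty \Big\}
\]
with its ideal $\Lambda_+$ of series involving only positive exponents.  Smith
attaches to $\Delta$ a $T$-adically complete $\Lambda_0$-algebra $\LHD$,
containing one monomial $z_j$ for each facet.  We abbreviate this algebra to
$\A$, and recall its definition in Section~\ref{sscRing}.

Let $\hv_1, \dots, \hv_N$ be any elements of $\A$ with
\begin{equation}
\label{eqHyp}
\hv_j \equiv z_j \mod \Lambda_+ \A \qquad \text{for all } j.
\end{equation}
Write $\bc = (c_1, \dots, c_n)$ for the vector $\sum_j \nu_j \hv_j \in \A^n$,
and $J$ for the ideal $(c_1, \dots, c_n)$.  The quotient of $\A$ by the
$T$-adic closure $\clos J$ is called a \emph{generalised Jacobian ring}, and
\cite[Theorem 1]{Smith} states that it is free over $\Lambda_0$.  We prove this
in the following sharper form.  Here $e_v$, for $v \in V$, is a square-free
product of the $z_j$, specified in Definition~\ref{defWeight} and independent
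of the $\hv_j$.

\begin{mthm}
\label{Theorem1}
The ideal $J$ is closed, and
\[
\LHD \Big/ \clos \Big( \sum_{j=1}^N \nu_j \hv_j \Big) = \A / J
\]
is a free $\Lambda_0$-module with basis $(e_v)_{v \in V}$.
\end{mthm}

It is easiest to describe all of $\A$, and to pass to the quotient only at the
end.  Let $\Tate$ be the ring of power series in $t_1, \dots, t_n$ whose
coefficients lie in $\Lambda_0$ and tend to zero $T$-adically.  Any $n$
elements of $\A$ can be substituted into such a series, by completeness.
Theorem~\ref{Theorem1} is the result of setting $\bc = 0$ in the following
division theorem:

\begin{mthm}
\label{Theorem2}
Every element of $\A$ can be written uniquely as
$\sum_{v \in V} e_v \, q_v(\bc)$ with $q_v \in \Tate$.
\end{mthm}

The proof runs as follows.  Each element of $\A$ has a unique expansion of this
shape in which $q_v$ is evaluated not at $\bc$ but at the $n$ monomials $z_j$
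whose facets contain $v$.  We replace these $z_j$ by the components of $\bc$
with respect to the corresponding normals $\nu_j$.  For a suitable
\emph{weight} on monomials, the replacement is the identity plus an operator
which raises weight by a definite amount, so it is invertible.

\begin{ex}
For $X = \C\P^1$ and $\Delta = [-1, 1]$ we have $z_1 z_2 = T^2$.  Taking
$\hv_j = z_j$ gives $c_1 = z_1 - z_2$.  The $e_v$ are $1$ and $z_2$, and the
replacement is
\[
z_1^m \mapsto (z_1 - z_2)^m, \qquad
z_2 \cdot z_2^m \mapsto z_2 (z_2 - z_1)^m \qquad (m \geq 0).
\]
This is not $T$-adically close to the identity, since it changes $z_1$ by
$-z_2$.  But give $T^s z_1^m$ weight $s$, and $T^s z_2^{m+1}$ weight $s+1$.
The error in the first formula is divisible by $z_2$, and that in the second
by $T^2$, so in both cases it has weight at least $1$ more than the input.
\end{ex}

The geometric application is to the Kodaira--Spencer map of
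Fukaya--Oh--Ohta--Ono \cite{FOOO}, as adapted to possibly non-compact $X$ in
\cite[Section 2]{Smith}.  Take $R = \C$, and let $H_j \in H^2(X)$ be
Poincar\'e dual to the $j$th toric divisor.  Their construction provides
elements $\hv_j = W_j$ satisfying \eqref{eqHyp}, whose sum is the
superpotential, and a $\Lambda_0$-algebra homomorphism
$\ks : QH^*(X; \Lambda_0) \to \A / J$ with $\ks(H_j) = W_j$.  Given this
construction, which plays no part in the two theorems, we recover
\cite[Corollary 3]{Smith} with the closure removed:

\begin{mcor}
\label{corks}
For $R = \C$, every unital $\Lambda_0$-algebra homomorphism
$QH^*(X; \Lambda_0) \to \A / J$ sending each $H_j$ to $\hv_j$ is an
isomorphism.  In particular, $\ks$ is an isomorphism.
\end{mcor}

\subsection{Structure of the paper}

Section~\ref{secMonomials} defines $\A$ and establishes the normal form for its
monomials, and Section~\ref{secProof} proves Theorems~\ref{Theorem1}
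and~\ref{Theorem2}.  The only external input to these sections is the fact that
a bounded linear programme is optimised at a vertex.
Section~\ref{secFurther} deduces Corollary~\ref{corks} and treats two variants.

\subsection{Relation to other works}

Smith's proof identifies $\A / \Lambda_+ \A$ with the Stanley--Reisner ring of
a simplicial complex, shows that this complex is a sphere or a ball, and applies
theorems of Reisner and Munkres to see that the ring is Cohen--Macaulay.  The
presentation of $H^*(X)$ and a computation of Krull dimensions then show that
the $c_i$ reduce to a regular sequence.  Freeness follows from the vanishing of
a $\operatorname{Tor}$ group over truncated coefficient rings, and a passage to
the limit which introduces the closure.  None of these steps is needed here.

Statements like Theorem~\ref{Theorem2} are known in neighbouring settings.  In
the work of Iritani \cite{Iritani} and Coates--Corti--Iritani--Tseng
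\cite{CCIT}, the logarithmic derivatives of the potential play the role of the
equivariant parameters, over which equivariant quantum cohomology is free.
More recently, Groman \cite[Theorem 1.2 and Proposition 6.3]{Groman} has shown
that certain algebras attached to compact simple polytopes are free over a Tate
algebra, with rank the number of vertices, using the face ring of the dual
sphere.  The $e_v$ themselves are the classical basis associated to a shelling:
see Kind--Kleinschmidt \cite{KK} and Fulton \cite[Section 5.2]{Fulton}.  An
alternative to Smith's proof is therefore to shell his complex, prove freeness
of its Stanley--Reisner ring by induction along the shelling, and then lift the
basis to $\A$.  In our argument a single estimate, made directly in $\A$, takes
the place of all three stages.

The closest precedent for the method is Borisov's proof that normal semigroup
rings are Cohen--Macaulay \cite{Borisov}.  The decomposition of lattice points
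by a small generic displacement $\xi$, and the use of a convex function
displaced by $\xi$ to compare monomials, both appear in
\cite[Section 2]{Borisov}; Lemmas~\ref{lemNormal} and~\ref{lemGap} are versions
of these for $\Delta$.  Borisov works with graded rings and generic
coefficients, proving spanning by degenerating a matrix of relations and
independence by comparing Hilbert series.  What we add is to use the displaced
function as a filtration on the complete ring, together with the substitution
\eqref{eqPhi}.  This gives spanning and independence at once, for arbitrary
inhomogeneous $\hv_j$.  Inverting such a map by a geometric series is a standard
device, familiar from Weierstrass division.

\section{Monomials and their weights}
\label{secMonomials}

\subsection{Polyhedral background}

For a vertex $v$ let $I_v = \{ j : \ell_j(v) = 0 \}$.  Smoothness of $X$ (the
Delzant condition) says that $(\nu_j)_{j \in I_v}$ is a basis of $\Z^n$.  Every
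affine function $f$ on $\R^n$ thus has a unique expansion
\begin{equation}
\label{eqExpand}
f = f(v) + \sum_{j \in I_v} f_{v,j} \, \ell_j,
\end{equation}
and the $f_{v,j}$ are integers if the linear part of $f$ lies in $\Z^n$.  We use
two facts about minima.
\begin{enumerate}[(a)]
\item\label{itmExists} An affine function which is bounded below on $\Delta$
attains its minimum on $\Delta$ at a vertex.
\item\label{itmTest} A vertex $v$ minimises $f$ on $\Delta$ if and only if
$f_{v,j} \geq 0$ for all $j \in I_v$.  If all of these inequalities are strict
then $v$ is the only minimiser.
\end{enumerate}
The first is the basic theorem of linear programming, valid for any polyhedron
with a vertex.  The second holds because, in the coordinates
$(\ell_j)_{j \in I_v}$, the polyhedron lies in the non-negative orthant and
coincides with it near the origin $v$.

\subsection{The ring $\LHD$}
\label{sscRing}

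Let $C$ be the cone of $\R_{\geq 0}$-linear combinations of the affine functions
$1, \ell_1, \dots, \ell_N$.  Its elements are non-negative on $\Delta$.  Let
$\Gamma \subset C$ be the monoid of those whose linear part lies in $\Z^n$.  We
write $z^f$ for the \emph{monomial} of $R[\Gamma]$ corresponding to
$f \in \Gamma$, and set $z_j = z^{\ell_j}$ and $T^s = z^s$ for constants
$s \geq 0$.

\begin{defn}
The ring $\A = \LHD$ is the completion of $R[\Gamma]$ with respect to the ideals
$T^s R[\Gamma]$.  Its elements are the formal sums $\sum_f a_f z^f$, with
$a_f \in R$, such that for each $s$ all but finitely many of the monomials which
occur are divisible by $T^s$.
\end{defn}

This is the ring of \cite[Sections 2.4--2.5]{Smith}.  There the function
$f = \lambda + \ip{\cdot}{\nu}$ is recorded as the pair $(\lambda, \nu)$, and a
monomial divisible by $T^s$ is said to have height at least $s$.

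\subsection{The normal form}

Fix once and for all a function $\xi \in C$ whose coefficients in
\eqref{eqExpand} satisfy
\begin{equation}
\label{eqXi}
0 < |\xi_{v,j}| < 1 \qquad \text{for all } v \in V \text{ and } j \in I_v.
\end{equation}
To find one, note that $C$ contains a basis of the space of affine functions, so
it has non-empty interior.  Choose a point of $C$ off the finitely many
hyperplanes $\xi_{v,j} = 0$, and scale it down.

\begin{defn}
\label{defWeight}
For a vertex $v$ and a monomial $z^f$, put
\[
e_v = \prod_{j \in I_v \,:\, \xi_{v,j} < 0} z_j
\qquad \text{and} \qquad
w(z^f) = \min_\Delta \, (f + \xi) \geq 0.
\]
We call $w(z^f)$ the \emph{weight} of $z^f$.  The minimum exists by
\eqref{itmExists}.
\end{defn}

Let $\bz_v$ denote the $n$-tuple $(z_j)_{j \in I_v}$.  We use multi-index
notation for its powers.

\begin{lem}[Normal form]
\label{lemNormal}
Every monomial can be written uniquely as
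\[
z^f = T^s e_v \bz_v^m \qquad \text{with } s \geq 0,\ v \in V
\text{ and } m \in \Z_{\geq 0}^{I_v}.
\]
The vertex $v$ is the only minimiser of $f + \xi$ on $\Delta$, and
$w(z^f) = s + \xi(v)$.
\end{lem}

\begin{proof}
Fix $f \in \Gamma$ and a vertex $v$.  By \eqref{eqExpand} there is at most one
such expression using $v$, and it has $s = f(v)$, which is non-negative.  It
exists precisely when $f_{v,j} \geq 1$ for those $j \in I_v$ with
$\xi_{v,j} < 0$, and $f_{v,j} \geq 0$ for the others.  Since the $f_{v,j}$ are
integers, \eqref{eqXi} shows that this is equivalent to
\[
f_{v,j} + \xi_{v,j} \geq 0 \qquad \text{for all } j \in I_v,
\]
and also that none of these sums is zero.  So by \eqref{itmTest} the expression
exists if and only if $v$ minimises $f + \xi$, and in that case $v$ is the only
minimiser.  Some vertex does minimise $f + \xi$, by \eqref{itmExists}.
\end{proof}

Define the weight of an element of $\A$ to be the least weight of a monomial
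occurring in it, with $w(0) = \infty$.  As functions in $\Gamma$ are
non-negative on $\Delta$, we have
\begin{equation}
\label{eqRules}
w(a + b) \geq \min(w(a), w(b)), \qquad w(ab) \geq w(a), \qquad
w(T^s a) = s + w(a).
\end{equation}
If $M = \max_{v \in V} \xi(v)$ then Lemma~\ref{lemNormal} and \eqref{eqRules}
give
\[
\{ a : w(a) \geq s + M \} \subset T^s \A \subset \{ a : w(a) \geq s \}.
\]
Hence the weight defines the $T$-adic topology.  In particular, a formal sum of
monomials lies in $\A$ if and only if, for each bound, only finitely many of its
terms have normal form with $s$ below that bound.  Grouping terms by vertex, we
conclude that every element of $\A$ can be written uniquely as
\begin{equation}
\label{eqSeries}
\sum_{v \in V} e_v \, p_v(\bz_v) \qquad \text{with } p_v \in \Tate.
\end{equation}

\section{The proof of Theorem~\ref{Theorem1}}
\label{secProof}

\subsection{The main lemma}

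By \eqref{eqHyp} there is a $\delta > 0$ such that
$\hv_j - z_j \in T^\delta \A$ for all $j$.  For each vertex $v$ consider the
ideal
\[
P_v = \big( T^\delta,\ z_k : k \notin I_v \big) \subset \A.
\]

\begin{lem}
\label{lemGap}
There exists $\eps > 0$ such that $w(e_v a) \geq \xi(v) + \eps$ for all
$v \in V$ and $a \in P_v$.
\end{lem}

\begin{proof}
By \eqref{eqRules} we may take $a$ to be one of the listed generators.  There
are then only finitely many pairs $(v, a)$, so it is enough to show that
$w(e_v a) > \xi(v)$ for each of them.  For $a = T^\delta$ the weight is
$\xi(v) + \delta$.  For $a = z_k$ write $e_v = z^f$.  By Lemma~\ref{lemNormal}
we have $f + \xi \geq \xi(v)$ on $\Delta$, with equality only at $v$.  The
function $\ell_k$ is non-negative on $\Delta$ and positive at $v$.  So
$f + \xi + \ell_k$ exceeds $\xi(v)$ at every point of $\Delta$, including the
point where it attains its minimum.
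\end{proof}

\subsection{Division}

\begin{proof}[Proof of Theorem~\ref{Theorem2}]
Let $\by_v = (y_{v,j})_{j \in I_v}$ be the components of the vector
$\bc = \sum_k \nu_k \hv_k$ with respect to the basis $(\nu_j)_{j \in I_v}$ of
$\Z^n$.  Then $y_{v,j}$ is $\hv_j$ plus an integer combination of the $\hv_k$
with $k \notin I_v$, so
\begin{equation}
\label{eqCong}
y_{v,j} \equiv z_j \mod P_v.
\end{equation}
Using \eqref{eqSeries}, define a $\Lambda_0$-linear map $\Phi : \A \to \A$ by
\begin{equation}
\label{eqPhi}
\Phi \Big( \sum_{v} e_v \, p_v(\bz_v) \Big) = \sum_{v} e_v \, p_v(\by_v),
\end{equation}
and let $E = \id - \Phi$.  For a monomial $\mu = T^s e_v \bz_v^m$ in normal
form, \eqref{eqCong} gives
\[
E\mu = T^s e_v (\bz_v^m - \by_v^m) \in T^s e_v P_v.
\]
By Lemma~\ref{lemGap} this has weight at least
$s + \xi(v) + \eps = w(\mu) + \eps$.  Since $E$ acts on series term by term, we
obtain
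\[
w(Ea) \geq w(a) + \eps \qquad \text{for all } a \in \A.
\]
Therefore $E$ is continuous, and $\id + E + E^2 + \cdots$ converges to a
two-sided inverse of $\Phi$.

Bijectivity of $\Phi$ says that every element of $\A$ is uniquely of the form
$\sum_v e_v \, p_v(\by_v)$.  Each $\by_v$ is obtained from $\bc$ by a matrix in
$\mathrm{GL}_n(\Z)$, and an invertible linear change of variables is an
automorphism of $\Tate$.  So every element is also uniquely of the form
$\sum_v e_v \, q_v(\bc)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem1}]
Let $t_i$ act on $\A$ as multiplication by $c_i$.  Theorem~\ref{Theorem2} says
that $\A$ is then a free $\Tate$-module on the $e_v$.  Hence
$\A / J = \A / (t_1, \dots, t_n) \A$ is free on the $e_v$ over
$\Tate / (t_1, \dots, t_n) = \Lambda_0$.  In a free $\Lambda_0$-module only zero
is divisible by every $T^s$, so $\clos J = \bigcap_s (J + T^s \A) = J$.
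\end{proof}

\section{Further discussion}
\label{secFurther}

\subsection{The Kodaira--Spencer map}

For non-compact $X$, quantum cohomology is taken with respect to the standard
complex structure, as in \cite[Section 4.1]{Smith}.

\begin{proof}[Proof of Corollary~\ref{corks}]
As a module $QH^*(X; \Lambda_0)$ is $H^*(X; \C) \otimes \Lambda_0$, so it is
free of rank $|V|$.  (This count is standard.  The function $\xi$ has a unique
minimiser on $\Delta$, so it is proper.  By \eqref{eqXi} its composition with
the moment map is a Morse function, with one critical point for each vertex,
and all indices are even.)  The image of the homomorphism contains every product
of the $\hv_j$, so it contains an element congruent to each $e_v$ modulo
$\Lambda_+$.  By Theorem~\ref{Theorem1} and Nakayama's lemma over the local ring
$\Lambda_0$, the homomorphism is surjective.  A surjection between free modules
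of equal finite rank is an isomorphism.
\end{proof}

\begin{rmk}
The corresponding criterion \cite[Corollary 2]{Smith} is phrased for module
homomorphisms.  Some multiplicativity is needed, since for $\C\P^1$ a module
homomorphism could send $H_j$ to $\hv_j$ and annihilate $1$.  This does not
affect the application to $\ks$.
\end{rmk}

\subsection{$B$-fields}
\label{sscBFields}

In the presence of a $B$-field, \eqref{eqHyp} is replaced by
$\hv_j \equiv \rho_j z_j$ for units $\rho_j \in R^\times$.
Theorems~\ref{Theorem1} and~\ref{Theorem2} remain true.  Indeed, replacing
$y_{v,j}$ by $\rho_j^{-1} y_{v,j}$ restores \eqref{eqCong}, and the only other
change is that the matrices relating $\by_v$ to $\bc$ now lie in
$\mathrm{GL}_n(R)$.

\subsection{Monotonicity}

Suppose that every $\lambda_j$ is $1$ and that $\hv_j = \rho_j z_j$ exactly.
Then no completion is required.  Let $B \subset R[\Gamma]$ be the $R$-subalgebra
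generated by $T, z_1, \dots, z_N$, graded by $\deg z^f = f(0)$, so that each
generator has degree $1$.  Comparing degrees shows that the normal form of a
monomial of $B$ has integral $s$.  The operator $E$ preserves each graded piece
of $B$.  Such a piece is spanned by finitely many monomials and $E$ raises weight
by at least $\eps$, so $E$ is nilpotent on it.  Thus $\Phi$ restricts to a
bijection of $B$, and as before $B$ is free on the $e_v$ over
$R[T, t_1, \dots, t_n]$.  Consequently $B / (c_1, \dots, c_n)$ is free on the
$e_v$ over $R[T]$, for every commutative ring $R$ and all units $\rho_j$.

\end{document}
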